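# Exact finite-size scaling at the tricritical point of heterogeneous $k$-core percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-size exponents of the tricritical point in heterogeneous $k$-core percolation have so far been estimated from simulations. We derive them rigorously, together with the scaling functions. On an Erdős–Rényi network of $N$ vertices, the tricritical region of the $(2,3)$ mixture has sides of order $N^{-2/5}$ and $N^{-1/5}$. The core mass, divided by $N^{3/5}$, converges to a multiple of the squared last zero of a Brownian motion with cubic drift, and the mean corona cluster size grows as $N^{1/3}$. The result for the mass extends to a class of scale-free networks and to multicritical points of every higher order.

---

At a tricritical point (TCP) a line of continuous transitions turns into a line of discontinuous ones. In a finite network the point is smeared into a region, whose size limits how finely the order of the transition can be controlled. Cellai, Lawlor, Dawson and Gleeson [1] found a TCP in heterogeneous $k$-core (HKC) percolation and solved the model on infinite Erdős–Rényi (ER) networks. For finite networks they postulated a scaling form and fitted the exponents $\nu=2.86(9)$, $\beta/\nu=0.34(5)$ and $\gamma/\nu=0.39(4)$. In this paper we prove the scaling form, identify the limit law throughout the two-parameter tricritical region, and show that the exact values are
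$$\nu=5/2,\qquad \beta/\nu=2/5,\qquad \gamma/\nu=1/3 .$$

In HKC percolation [2,3] each vertex has a threshold $k_i$, and vertices with fewer than $k_i$ remaining neighbours are deleted until none is left. Binary and ternary mixtures on infinite networks were studied in [4,5]. Chae, Yook and Kim [6] found a series of continuous transitions with $\beta=2/m$ and examined their finite-size scaling by simulation. Non-rigorous analyses of a different model, the generalized epidemic process, give $\nu=5/2$ at its TCP [7,8] and degree-dependent values on scale-free networks [9].

Rigorous results concern other transitions: the discontinuous birth of a uniform core [10,11], the ignition of bootstrap percolation [12], and the Karp–Sipser core [13,14]. The last is closest to our result. At criticality that core has size proportional to $N^{3/5}\vartheta^{-2}$, where $\vartheta$ is the time at which a Brownian motion hits the curve $\theta\mapsto\theta^{-2}$. We shall meet the same law at the centre of the tricritical region. Our proof starts from the continuous-time pruning of Janson and Luczak [10]. The new step is to resolve its fluctuations when only a vanishing fraction of the network is left, where the leading ones cancel.

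We consider $N$ vertices of degrees $q_i$, joined either by a uniform pairing of their half-edges (the configuration model) or as a uniformly random simple graph. We assume that the empirical degree distribution converges, together with its third moment, to a distribution $P(q)$ with $0<\langle(q)_3\rangle<\infty$. Here $(q)_j=q(q-1)\cdots(q-j+1)$.

Each vertex independently receives a threshold $k\in\{2,\dots,K\}$ with probability $r_k$ and a mark $\xi_i$ uniform in $(0,1)$. It is damaged, that is, deleted at the outset, if $\xi_i>p$. Let $M$ be the number of vertices in the HKC. The corona consists of the HKC vertices with exactly $k_i$ neighbours in the HKC.

The infinite network is governed by the equation $pf(Z)=1$ [1,3], where
$$f(Z)=\frac1Z\sum_k r_k\Pr(X\ge k-1)=\sum_q\frac{P(q)}{\langle q\rangle}\,\phi_q(Z),\qquad \phi_q(Z)=\frac1{Z^2}\sum_k r_k\,\mathbb E[D;D\ge k]. \tag{1}$$
Here $D\sim\mathrm{Bin}(q,Z)$ and $X\sim\mathrm{Bin}(Q,Z)$, and the excess degree $Q$ equals $q-1$ with probability $qP(q)/\langle q\rangle$. An extra trial raises $D\mathbf 1_{D\ge k}$ by at most $K$, and only if both it and an earlier trial succeed. Hence
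$$0\le\phi_q(Z)-\phi_{q-1}(Z)\le K\min(q,1/Z). \tag{2}$$
We write $f_N$ for the function (1) computed from the empirical degree distribution.

Informally, our main result is that near a TCP the finite network selects the largest solution of
$$pf(Z)=1+\sqrt{\kappa/N}\;B(1/Z),\qquad \kappa=\frac{\langle(q)_3\rangle}{\langle q\rangle\langle(q)_2\rangle},$$
where $B$ is a standard Brownian motion. The precise statement is as follows.

**Theorem 1.** *Let $r_2$ and $r_3$ tend to a common limit $r_t>0$, and let $p_N\to p_t\in(0,1)$. Let $Z_N\to0$ with $NZ_N^3\to\infty$, and put $\epsilon_N=(\kappa/NZ_N)^{1/2}$. Suppose that*
$$h_N(t)=\frac{1-p_Nf_N(tZ_N)}{\epsilon_N}\to h(t),\qquad h_N(t)\ge ct^m\ \text{ for }t_1\le t\le 1/Z_N, \tag{3}$$
*where the convergence is locally uniform on $(0,\infty)$, $h\in C^1[0,\infty)$, and $c,t_1>0$, $m>1$ are constants. Then at $p(a)=p_N(1+a\epsilon_N)$,*
$$\frac{2M}{\langle q\rangle NZ_N^2}\Rightarrow T(a)^2,\qquad T(a)=\sup\{t>0:\ h(t)+B(1/t)\le a\}, \tag{4}$$
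*jointly for any finite set of values of $a$. All moments of order less than $m+\frac12$ converge. The same holds for the mass of the corona.*

We verify below that the theorem applies to the $\mathbf k=(2,3)$ mixture, with $r_2=r$, on ER networks of mean degree $z>2$. There it gives
$$x=\Big(\frac{36z}{N}\Big)^{1/5},\quad prz=1+\frac{ax^2}{6},\quad 1-2r=\frac{bx}{6}\qquad\Longrightarrow\qquad \frac{2zM}{Nx^2}\Rightarrow T^2, \tag{5}$$
with $h(t)=t^2-bt$ and with convergence of the mean and the variance. Since $\tilde B(t)=tB(1/t)$ is a Brownian motion, $T$ is the last zero of $\tilde B(t)+t^3-bt^2-at$.

We prove Theorem 1 first for the configuration model. For later use we allow a bounded number of prescribed vertices to be *exceptional*, with mark $0$ and threshold $0$ or $\infty$. Note that all degrees are $O(N^{1/3})$ and that $\epsilon_N/Z_N\to0$.

Give each half-edge an independent label uniform in $(0,1)$, and let $u=e^{-s}$ decrease from $1$ to $0$. One unpaired half-edge is kept *active*. When $u$ reaches the label of another unpaired half-edge, the two are paired and a new active one is chosen. If possible it is taken from a vertex with fewer unpaired half-edges than its threshold, and otherwise from the available vertex with the largest mark. Each partner is uniformly distributed, so this generates the configuration model.

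For given $p$, call a vertex *light* if it is damaged or has fewer unpaired half-edges than its threshold, and *heavy* otherwise. Light vertices stay light. The active half-edge belongs to a light vertex until the moment $u=U_p$ at which light vertices have no unpaired half-edges left. The procedure thus prunes the network for all $p$ at once, and the vertices that are heavy at $U_p$ form the HKC.

Let $D_i(u)\sim\mathrm{Bin}(q_i,u)$ be the number of labels below $u$ at vertex $i$. These are independent death processes, with unit rate per half-edge in the time $s$. Before $U_p$, a heavy vertex has never been active. An undamaged vertex is therefore heavy exactly when $D_i\ge k_i$, and it then has $D_i$ unpaired half-edges. If $Y$ counts all unpaired half-edges, the number at light vertices is
$$L_p=Y-H_p,\qquad H_p=\sum_{\xi_i\le p}D_i\mathbf 1_{D_i\ge k_i},$$
and $U_p$ is the point where $L_p$ first vanishes.

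Fix $a_0$ and $t_0\in(0,1)$. Put $p=p(a_0)$, $\tau=-\ln U_p$ and $S=\sum_iq_i$, and drop the index $p$. We work on the range $t_0Z_N\le u\le1$, where $Nu^3\to\infty$ uniformly. For a function $g$ of $N$ and $u$, the symbol $o(g)$ denotes a quantity bounded by $Cg$ on this range, whose ratio to $g$ vanishes when $N\to\infty$ and $u\to0$.

The variable $D^2\mathbf 1_{D\ge4}$ is bounded by a constant times each of $(D)_3$ and $(D)_4$. Uniform integrability of the $q_i^3$ then gives
$$\sum_i\mathbb E[D_i^2;D_i\ge4]\le C\sum_i\min(q_i^3u^3,q_i^4u^4)=o(Nu^3). \tag{6}$$
An exceptional vertex has $\mathbb ED_i^2=O((Nu^3)^{2/3})$, which is also $o(Nu^3)$.

Let $n_+$ and $n_-$ count the undamaged vertices with $D_i=3$ and thresholds $2$ and $3$, respectively, and put $\Delta=n_+-n_-$. By (3), $p_Nf_N(Z_N)\to1$, so $p_tr_t\langle(q)_2\rangle=\langle q\rangle$. Hence
$$\mathbb En_\pm=\tfrac16\sigma^2Nu^3+o(Nu^3),\qquad \operatorname{Var}n_\pm\le CNu^3,\qquad \sigma^2=\kappa\langle q\rangle^2. \tag{7}$$

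Before $\tau$, the process $L$ drops by $2$ at rate $L-1$, when the partner belongs to a light vertex. A heavy vertex supplies the partner at rate $D_i$. It then changes $L$ by $-1$ if $D_i>k_i$ and by $k_i-2$ if $D_i=k_i$. Thus
$$dL=(2-2L+\chi)\,ds+d\mu,\qquad \chi=\sum_{\xi_i\le p}\big[k_i(k_i-2)\mathbf 1_{D_i=k_i}-D_i\mathbf 1_{D_i>k_i}\big], \tag{8}$$
where $\mu$ is a martingale. The events that dominate at small $u$, those with $D_i=k_i=2$, leave $L$ unchanged. This is the cancellation mentioned above.

We have $\chi=-3\Delta+R$, where $R$ is a sum of independent terms of size at most $KD_i$, coming from vertices that are exceptional or have $D_i\ge4$. By (6), the mean and the variance of $R$ are $o(Nu^3)$. By (7), $\mathbb E\chi=o(Nu^3)$.

The deterministic function $\bar L=Su^2-\mathbb EH$ satisfies $d\bar L/ds=-2\bar L+\mathbb E\chi$. By (1),
$$\bar L/(Su^2)=1-pf_N(u)+o(\epsilon_N), \tag{9}$$
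where the error, of order $N^{1/3}/Nu$, is due to the exceptional vertices. At $u=Z_N$ we have $\bar L/u^2=O(N\epsilon_N)=o(NZ_N)$. Integrating $d(\bar L/u^2)=u^{-2}\mathbb E\chi\,ds$ from that point gives $\bar L=o(Nu^3)$.

We now study the fluctuation $\Lambda=(L-\bar L)/u^2$. It has initial variance $O(N)$, and before $\tau$ it obeys
$$d\Lambda=u^{-2}\big[(2+\chi-\mathbb E\chi)\,ds+d\mu\big]. \tag{10}$$
Let $\mu^*$ be the compensated sum of the jumps of $\Delta$ caused by steps $D_i:3\to2$. These jumps equal $-1$ for threshold $2$ and $+1$ for threshold $3$, and before $\tau$ they are also jumps of $L$. By (6), the predictable variation of $\mu-\mu^*$, stopped at $\tau$, therefore grows at a mean rate of at most $C\,\mathbb E[L;s<\tau]+o(Nu^3)$.

Define $\Delta_4$ like $\Delta$, but with $D_i=4$. Let $\mu'$ be the compensated sum of the jumps of $\Delta$ caused by steps $4\to3$. Then, at all times,
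$$d\big[u^{-3}(\Delta-\mathbb E\Delta)\big]=u^{-3}\big[d\mu^*+d\mu'+4(\Delta_4-\mathbb E\Delta_4)\,ds\big]. \tag{11}$$
The variance of $\Delta_4$ and the mean variation rate of $\mu'$ are $o(Nu^3)$, and $\Delta$ has initial variance $O(N)$. So $\Delta-\mathbb E\Delta$ differs from $\Delta^*=u^3\int_0^su^{-3}d\mu^*$ by a term of mean square $o(Nu^3)$.

Put $w=1/u$ and $V(w)=\int_0^su^{-2}d\mu^*$, with $V=0$ for $w<1$. The principal part of $\Lambda$ is, after exchanging the order of integration,
$$\Lambda^*=\int_0^su^{-2}(d\mu^*-3\Delta^*ds)=V(w)-\frac3w\int_0^wV(w')\,dw'. \tag{12}$$
What remains of (10) is the initial value, the martingale $\int u^{-2}d(\mu-\mu^*)$, and the integral of $u^{-2}$ times a term of mean square $o(Nu^3)$. The inequalities of Doob and Minkowski give
$$\mathbb E\sup_{s'\le s\wedge\tau}(\Lambda-\Lambda^*)^2\le o(N/u)+C\int_0^se^{4s'}\,\mathbb E[L(s');s'<\tau]\,ds'. \tag{13}$$
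The predictable variation of $V$ is $3\int u^{-4}(n_++n_-)\,ds$, so (7) gives $\mathbb E\sup(\Lambda^*)^2\le CN/u$.

Let $F(s)=\mathbb E\sup_{s'\le s\wedge\tau}\Lambda^2$. Since $\mathbb E[L;s<\tau]\le|\bar L|+u^2\sqrt F$, we obtain $F\le CN/u+Cu^{-2}\sqrt F$. As $Nu^3\ge1$, it follows that
$$F\le CN/u. \tag{14}$$
In turn $\mathbb E[L;s<\tau]\le o(Nu^3)+C\sqrt{Nu^3}=o(Nu^3)$, so the whole right side of (13) is $o(N/u)$. For $u$ of order $Z_N$ this is negligible compared with $S^2\epsilon_N^2\sim\sigma^2N/Z_N$.

Consider the martingale $V(\theta/Z_N)/S\epsilon_N$. By (7), its predictable variation tends to $\theta$ in probability. Its jumps are $O((NZ_N^3)^{-1/2})$ on bounded intervals. The martingale central limit theorem [15] shows that it converges in law, locally uniformly, to a standard Brownian motion $W(\theta)$. By (12), $\Lambda^*/S\epsilon_N$ converges to
$$B(\theta)=W(\theta)-\frac3\theta\int_0^\theta W(y)\,dy=\int_0^\theta\Big(\frac{3y}{\theta}-2\Big)dW(y).$$
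For $\theta\le\theta'$ this Gaussian process has covariance $\int_0^\theta(3y/\theta-2)(3y/\theta'-2)\,dy=\theta$. Hence $B$ is again a standard Brownian motion, in a representation that goes back to Lévy [16].

Next we exclude early stopping. If $U_p\ge tZ_N$ with $t$ large, then $L=0$ at $\tau$, and (3) and (9) force $|\Lambda(\tau)|\ge c'S\epsilon_Nt^m$. By (14) and Markov's inequality,
$$\Pr(U_p\ge tZ_N)\le Ct^{-2m-1}. \tag{15}$$
Since $a_0$ was arbitrary, this holds at every $p(a)$.

Now let $a$ range over $[a_0,a_1]$, so that $U_{p(a)}\ge U_{p(a_0)}$. At $u=tZ_N$, the difference $H_{p(a)}-H_{p(a_0)}$ is a sum of independent terms. Its mean is $(a-a_0+o(1))\epsilon_NSu^2$ and its variance is $O(\epsilon_NNu^2)$. We have $\epsilon_NNZ_N^2\to\infty$, and the sum is monotone in $a$ and in $u$. The law of large numbers therefore holds uniformly on compact sets of $(a,t)$.

Passing to a probability space on which these convergences are almost sure, we obtain, with $\theta=Z_N/u$,
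$$\frac{L_{p(a)}}{Su^2\epsilon_N}-\big[h(1/\theta)+B(\theta)-a\big]\to0 .$$
This holds up to time $\tau$, uniformly in $a$ and for $\theta$ in compact subsets of $(0,\infty)$. The path $h(1/\theta)+B(\theta)$ starts from $+\infty$ and first reaches $a$ at the finite time $1/T(a)$. As $h$ is $C^1$, it almost surely falls below $a$ immediately afterwards. The bound (15) keeps $Z_N/U_{p(a)}$ away from zero, so $U_{p(a)}/Z_N\to T(a)$.

The number of undamaged vertices with $D_i(u)\ge k_i$ is a sum of independent indicators. It is monotone in $u$ and has mean asymptotic to $\langle q\rangle Nu^2/2$. Hence $M\sim\langle q\rangle NU_p^2/2$ in probability, which proves (4). Only $O(NZ_N^3)$ of these vertices, in probability, have degree above $2$ in the HKC, and all the others belong to the corona.

For the moments, $M>Ct^2NZ_N^2$ requires either $U_p\ge tZ_N$ or more than $Ct^2NZ_N^2$ vertices with $D_i(tZ_N)\ge2$. By (15) and Chernoff's bound, this has probability $O(t^{-2m-1})$ when $C$ is large. This gives the required uniform integrability.

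It remains to condition on the network being simple. Let $I$ count the loops and the pairs of parallel edges. It is known that $\mathbb E\binom Ij\to\omega^j/j!$ for a finite constant $\omega$, so that $\Pr(I=0)\to e^{-\omega}$ [17].

Condition on $j$ specified defects being present. The other half-edges form a configuration model, and by (2) its function $f_N$ has changed by $O(N^{-2/3})=o(\epsilon_N)$. Making the endpoints of the defects exceptional, with threshold $\infty$ or $0$, bounds $M$ from below or from above. In both cases the specified edges become irrelevant, and both bounds have the limit (4). This holds for every sequence of choices of the defects, and hence uniformly in the choice.

Let $\mathcal A$ be an event imposing upper bounds on finitely many rescaled masses, at continuity points of the limit law, and let $\pi$ be its limiting probability. We have shown that $\mathbb E[\mathbf 1_{\mathcal A}\binom Ij]\to\pi\omega^j/j!$. The Bonferroni inequalities give $\Pr(\mathcal A\mid I=0)\to\pi$. Tail bounds and statements that hold with probability tending to one survive the conditioning, because $e^{-\omega}>0$. This completes the proof of Theorem 1.

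We now verify (3) and calculate the exponents. Take thresholds $2,\dots,n+1$ with $n\ge2$, assume $\langle Q\rangle>n$, and put $p_N=1/r_2\langle Q\rangle$. The identity $\sum_{j=1}^n\mathbf 1_{X\ge j}=X-(X-n)_+$ turns (1) into
$$1-p_Nf(Z)=\frac{\mathbb E(X-n)_+}{\langle Q\rangle Z}-\sum_{j=2}^n\Big(\frac{r_{j+1}}{r_2}-1\Big)\frac{\Pr(X\ge j)}{\langle Q\rangle Z}. \tag{16}$$
If $\langle q^{n+2}\rangle<\infty$, dominated convergence shows that the first term is asymptotic to $AZ^m$ as $Z\to0$, with $m=n$ and $A=\langle(Q)_{n+1}\rangle/[(n+1)!\langle Q\rangle]$. Being positive and continuous, it is at least $cZ^m$ on $(0,1]$. Likewise, $\Pr(X\ge j)$ is asymptotic to, and at most, $\langle(Q)_j\rangle Z^j/j!$.

Choose $Z_N=(\kappa/A^2N)^{1/(2m+1)}$, so that $\epsilon_N=AZ_N^m$. Choose the composition so that
$$\Big(\frac{r_{j+1}}{r_2}-1\Big)\frac{\langle(Q)_j\rangle Z_N^{j-1}}{j!\,\langle Q\rangle\,\epsilon_N}\to b_{j-1},\qquad 2\le j\le n .$$
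Then all $r_k\to1/n$, and $f$ satisfies (3) with $h(t)=t^m-\sum_{j<n}b_jt^j$.

To pass from $f$ to $f_N$, we need their difference to be $o(\epsilon_N)$ uniformly on $Z\ge t_0Z_N$. An ER network, given its degrees, is a uniform simple graph. By standard concentration bounds, outside an event of superpolynomially small probability, its degrees are at most $\ln N$ and their frequencies are within $N^{-1/2}\ln N$ of the Poisson values. By (2), $|f_N-f|\le N^{-1/2}(\ln N)^{O(1)}=o(\epsilon_N)$. So all of Theorem 1 applies, including the moments. For $n=2$ we have $\kappa=1$, $A=z^2/6$ and $zZ_N=x$, which proves (5).

For independent degrees drawn from $P(q)$, with one half-edge added if the sum is odd, sum (1) by parts and use (2). The empirical tail $\Pr(q_i\ge q)$ has standard deviation $N^{-1/2}o(q^{-3/2})$. The uniform error in $f_N$ is thus, in probability, at most
$$CN^{-1/2}\Big[1+\sum_q\min(q,1/Z_N)\,o(q^{-3/2})\Big]=o(\epsilon_N).$$
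The convergence in law (4) therefore holds for these networks too.

Equation (5) is the scaling form assumed in [1], with $\nu=5/2$ and $\beta/\nu=2/5$. The expansion parameter $x$ decays slowly. For $z=10$ it is still about $0.27$ at $N=2^{18}$, the largest size used in [1], which may explain the fitted values.

At $a=b=0$ we have $T^2=\vartheta^{-2}$ in law, as for the Karp–Sipser core. As $a\to+\infty$, $T^2/a\to1$, in agreement with $\beta=1$. As $a\to-\infty$, Brownian scaling shows that $a^2T$ converges in law to the square of a standard Gaussian. By the Cameron–Martin theorem, the times at which $h(1/\theta)+B(\theta)$ equals its running minimum have measure zero. Hence $T(a)$ grows only by jumps: the transition is continuous on the scale $N$, but a random staircase on the scale $N^{3/5}$.

The third exponent concerns the corona clusters. Let $C_1\ge C_2\ge\cdots$ be their sizes and let $\Xi=\sum C_j^2/\sum C_j$ be the mean cluster size. Let $\zeta_1\ge\zeta_2\ge\cdots$ be the lengths of the excursions of $W(y)-y^2/2$ above its running minimum, for a Brownian motion $W$ independent of $T$. These describe the clusters of the critical random graph [18].

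**Theorem 2.** *Consider the $(2,3)$ mixture in the tricritical region of an ER network, or of a network with independent degrees and $\langle q^4\rangle<\infty$. For all $a$ and $b$, jointly with (4),*
$$\frac{(C_j)_{j\ge1}}{(\langle q\rangle/\kappa)^{1/3}N^{2/3}Z_N}\Rightarrow T\,(\zeta_j)_{j\ge1}\ \text{ in }\ell^2,\qquad \frac{\Xi}{N^{1/3}}\Rightarrow\frac{2\sum_j\zeta_j^2}{(\kappa^2\langle q\rangle)^{1/3}} .$$

To prove this, we first count the HKC vertices by degree. All estimates are in probability. Let $\ell$ be the total degree of the HKC vertices of degree at least $3$, and let $\ell_4$ be the part due to degrees at least $4$. Monotonicity in $u$ and the law of large numbers give $\ell\sim\sigma^2NU_p^3$, of order $N^{2/5}$. The fourth moment gives $\ell_4=O(NZ_N^4)=O(N^{1/5})$.

Since $r_2-r_3=O(N^{-1/5})$, we also have $\mathbb E\Delta=O(N^{1/5})$ for $u$ of order $Z_N$. By (11) and Doob's inequality, $\Delta-\mathbb E\Delta=O(N^{1/5})$ uniformly there. As $\ell=3n_++3n_-+\ell_4$, at $u=U_p$ we find
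$$6n_-/\ell=1+O(N^{-1/5})=1+o(\ell^{-1/3}). \tag{17}$$

Given its vertices and degrees, the HKC of a configuration model is again a configuration model. It can be built from the *kernel*, a configuration model on the vertices of degree at least $3$, by inserting the $n_2\sim M$ vertices of degree $2$ one at a time. Each insertion subdivides a current edge, with weight $2$, or starts an isolated cycle, with weight $1$. This is a Pólya urn, independent of the kernel.

Put $\rho=2n_2/(\ell+1)$, which tends to infinity. Any $e$ kernel edges receive a number of vertices with mean $\rho e$ and variance at most $e\rho(1+\rho)$. The isolated cycles receive $\rho/2$ vertices on average.

The kernel vertices in the corona are the $n_-$ vertices of degree $3$ and threshold $3$. Split every other kernel vertex into vertices of degree $1$, as in [19]. This produces a configuration model on $n'\sim2\ell/3$ vertices, a quarter of them asymptotically of degree $3$ and the rest of degree $1$. Apart from isolated cycles, the corona clusters correspond to its components.

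We apply Theorems 1 and 2 of [20]. They concern configuration models whose degree law converges with its third moment, gives positive weight to degree $1$, and satisfies $\sum d(d-1)/\sum d=1+o(n'^{-1/3})$. The component sizes divided by $n'^{2/3}$ then converge in $\ell^2$ to the excursion lengths of
$$\frac{\sqrt\eta}{\langle d\rangle}W(y)-\frac{\eta y^2}{2\langle d\rangle^3},\qquad \eta=\langle d\rangle\langle d^3\rangle-\langle d^2\rangle^2,$$
and the number of surplus edges of each large component is tight.

The criticality condition is (17). With $\langle d\rangle=3/2$ and $\eta=9/4$, the process is $W(y)-y^2/3$, whose excursion lengths have the law of $(3/2)^{2/3}\zeta_j$. A component has at most $3/2$ edges per vertex, so the numbers of edges $e_j$ satisfy $(e_j)/\ell^{2/3}\Rightarrow(\zeta_j)$ in $\ell^2$. This holds conditionally on the degrees in the HKC, which gives the independence from $T$.

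The urn estimates show that the cluster sizes are within squared $\ell^2$ distance $O(\rho^2\ell+\sum e_j^2)=o(\rho^2\ell^{4/3})$ of $(\rho e_j)$. Substituting
$$\rho\,\ell^{2/3}\sim2M\ell^{-1/3}\sim(\langle q\rangle/\kappa)^{1/3}N^{2/3}U_p,\qquad \sum_jC_j\sim M,$$
gives both limits.

In a simple network, the HKC is uniform among simple graphs with its degrees, since rewiring it does not affect the pruning. It is thus the configuration model above conditioned to be simple, an event whose probability is bounded below [17]. The expected number of loops and parallel pairs that touch a kernel vertex is $O(\sum_{d_i\ge3}d_i^2/M)=O(Z_N)$. The remaining defects lie on isolated cycles and are independent of the kernel. The conditioning therefore leaves the limit unchanged, and Theorem 2 is proved.

The largest corona cluster thus has order $N^{7/15}$, and $\gamma/\nu=1/3$ in the sense of convergence in law. The limit of $\Xi$ does not depend on $a$ or $b$, because by (17) the corona is critical throughout the tricritical region.

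Other networks and mixtures have different exponents. Take the $(2,3)$ mixture with $P(q)\sim c\,q^{-\lambda}$ and $4<\lambda<5$. Then $\mathbb E(X-2)_+/Z^{\lambda-2}$ converges to a positive multiple of $\int_0^\infty y^{1-\lambda}\,\mathbb E(\mathrm{Poisson}(y)-2)_+\,dy$, by dominated convergence with the bound $y^{1-\lambda}\min(y,y^3)$. The argument following (16) applies with $m=\lambda-3$. In all the cases treated, the window has width $N^{-m/(2m+1)}$ and the HKC has order $N^{(2m-1)/(2m+1)}$ vertices, so that
$$\nu=2+\frac1m,\qquad \frac\beta\nu=\frac2{2m+1},\qquad m=\begin{cases}2 & \mathbf k=(2,3),\ \langle q^4\rangle<\infty,\\ \lambda-3 & \mathbf k=(2,3),\ 4<\lambda<5,\\ n & \mathbf k=(2,\dots,n+1),\ \langle q^{n+2}\rangle<\infty.\end{cases}$$
The last line gives the finite-size scaling of transitions in the series $\beta=2/n$ of [6]. The second line shows that a finite second moment does not guarantee the ER exponents, contrary to the expectation in [1]. A finite fourth moment does.

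In conclusion, finite size enters the self-consistent equation of HKC percolation near a TCP through a single Brownian term, whose strength depends on the first three moments of the degrees. This determines the scaling region, the limit law of the core, and the three ER exponents that had been fitted numerically. The method relies on random pairing and does not address the square lattice.

---

[1] D. Cellai, A. Lawlor, K. A. Dawson, and J. P. Gleeson, Phys. Rev. Lett. **107**, 175703 (2011).

[2] N. S. Branco, J. Stat. Phys. **70**, 1035 (1993).

[3] G. J. Baxter, S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. E **83**, 051134 (2011).

[4] D. Cellai, A. Lawlor, K. A. Dawson, and J. P. Gleeson, Phys. Rev. E **87**, 022134 (2013).

[5] D. Cellai and J. P. Gleeson, arXiv:1301.4556.

[6] H. Chae, S.-H. Yook, and Y. Kim, Phys. Rev. E **89**, 052134 (2014).

[7] H.-K. Janssen, M. Müller, and O. Stenull, Phys. Rev. E **70**, 026114 (2004).

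[8] K. Chung, Y. Baek, M. Ha, and H. Jeong, Phys. Rev. E **93**, 052304 (2016).

[9] Y. Baek, K. Chung, M. Ha, H. Jeong, and D. Kim, Phys. Rev. E **99**, 020301 (2019).

[10] S. Janson and M. J. Luczak, Random Struct. Algorithms **30**, 50 (2007); Ann. Appl. Probab. **18**, 1085 (2008).

[11] A. Dembo and A. Montanari, Ann. Appl. Probab. **18**, 1993 (2008).

[12] A. Rodionov, arXiv:2612.00492.

[13] T. Budzinski, A. Contat, and N. Curien, *The critical Karp–Sipser core of random graphs*, arXiv:2212.02463.

[14] T. Budzinski and A. Contat, arXiv:2412.04328.

[15] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Theorem 7.1.4.

[16] P. Lévy, Illinois J. Math. **1**, 217 (1957).

[17] S. Janson, Combin. Probab. Comput. **18**, 205 (2009); R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 1 (Cambridge University Press, 2017), Chap. 7.

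[18] D. Aldous, Ann. Probab. **25**, 812 (1997).

[19] S. Janson, Electron. J. Probab. **14**, 86 (2009).

[20] S. Dhara, R. van der Hofstad, J. S. H. van Leeuwaarden, and S. Sen, Electron. J. Probab. **22**, no. 16 (2017); arXiv:1605.02868.
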